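\documentclass[a4paper,preprint,amssymb,pre]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathbf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Noise-intensity and system-size resonances in the Lorenz'96 model: a proof at the onset of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lorenz'96 model driven by a weak, slowly switching dichotomous noise, with mean forcing up to the critical value $8/9$. We prove an asymptotic formula for the stationary signal-to-noise ratio of the full nonlinear model, with error bounds uniform in the number of sites. It gives a resonance in the noise intensity and a resonance in the system size, two effects for which the evidence in this model has been numerical. The first has an explicit line shape and optimum. The second is governed by the rational approximations of $\arccos(1/4)/2\pi$. Neither needs a reduction of chaos. The strongly forced chaotic regime is not covered.
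\end{abstract}

\maketitle

\section{Introduction}

Noise can make the output of a nonlinear system more regular. The best known case is \textit{stochastic resonance} \cite{RMP}. Related effects occur with no periodic input \cite{CR}, and with the number of coupled units in the role of the noise level \cite{size}.

Revelli, Rodriguez and Wio \cite{RRW} looked for such effects in the Lorenz'96 model \cite{LE}, a standard test case for weather prediction. They added a dichotomous noise to the forcing. In simulations they found maxima of the signal-to-noise ratio (SNR) as a function of the noise amplitude and of the size $N$, and they suggested a noise-induced reduction of chaos as the cause. The later studies \cite{RRW2} are also numerical.

The rigorous work that we know addresses other questions. The first Hopf bifurcation of the deterministic model is understood for every $N$ \cite{KS,KE}. Strong white noise gives a positive Lyapunov exponent at fixed $N$ \cite{BBP}. Coherence resonance near bifurcations has been studied in low-dimensional models \cite{Hopf}, and stationary states of the stochastic Swift--Hohenberg equation on large domains have been approximated through amplitude equations \cite{BHP}. We know of no proof of either resonance for Lorenz'96.

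In this work we prove both, for the equations and the type of noise used in \cite{RRW}. We compute the power in the spectral peak and in the background, with errors controlled for all $N$ at once. This uniformity is what allows us to locate an optimal size among all sizes. Our parameters differ from those of the simulations: we work at the onset of waves and with slow switching, while the maxima in \cite{RRW} were seen at forcing $5$ or $6$ and with fast switching.

\section{The Model and Response Measures}

\subsection{The Lorenz'96 model}

On a ring of $N\ge4$ sites,
\begin{equation}
\dot x_j=B(x)_j-x_j+F+\Psi_j(t),\qquad B(x)_j=x_{j-1}(x_{j+1}-x_{j-2}).
\end{equation}
We take $1/2\le F\le 8/9$. Write $\av f=N^{-1}\sum_jf_j$, $\|f\|_p=\av{|f|^p}^{1/p}$, $\|f\|=\|f\|_2$, and $\hat f_k=\av{fe^{-ikj}}$ for $k\in2\pi\mathbb Z/N$. The deviation $y=x-F$ obeys
\begin{equation}\label{y}
\dot y=Ly+B(y)+\Psi ,
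\end{equation}
where $L$ is the convolution with symbol $\lambda(k)=F(e^{ik}-e^{-2ik})-1$. Its real part is $Fq(k)-1$, with
\[
q(k)=\cos k-\cos 2k=\tfrac98-2\left(\cos k-\tfrac14\right)^2 .
\]
So $\lambda$ touches the imaginary axis only for $F=8/9$, at $\lambda(\pm k_c)=\pm i\omega_c$, where
\[
k_c=\arccos(1/4),\qquad \omega_c=\sqrt{15}/3 .
\]
The number $\theta=k_c/2\pi$ is irrational, because $2\cos k_c$ is not an algebraic integer.

Let $q_N$ be the maximum of $q$ over the allowed wave numbers. The uniform state loses stability at $F_N=1/q_N\in(8/9,1.19)$ \cite{KS}. We denote the distance to this threshold by
\[
\mu=F_N-F>0 .
\]

Put $(Tz)_j=z_{j+1}+z_{j-1}-z_j/2$. This operator annihilates the \textit{critical waves} $z_j=\cos(k_cj+\varphi)$. With $B'$ the derivative of $B$, we have
\begin{gather}
D(z):=-\av{zLz}=\left(1-\tfrac98F\right)\|z\|^2+\tfrac F2\|Tz\|^2,\label{D}\\
\av{B(z)}=-\tfrac98\|z\|^2+\tfrac12\|Tz\|^2,\qquad \av{zB(z)}=0,\qquad \av{zB'(h)z}=-\av{hB(z)}.\label{id}
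\end{gather}

\subsection{Stochastic contribution}

The $\Psi_j$ are independent, take the values $\pm\Delta$, and flip at rate $\gamma$. Their intensity is $\xi=\Delta^2/2\gamma$ and their spectral density is $4\gamma\Delta^2/(4\gamma^2+\omega^2)$. The spatial mean $\av\Psi$ has standard deviation $\delta=\Delta/\sqrt N$.

The ball $\|x\|\le F+\Delta$ is invariant and attracting. Hence the Markov process $(x,\Psi)$ has stationary states, and their trajectories are bounded for all $t\in\mathbb R$. Our results hold for every stationary state, and $\E$ denotes its expectation.

\subsection{System response}

Let $S(I)$ be the spectral power of $y_j(t)$ in $I\cup(-I)$, averaged over $j$. The total power is $\E\|y\|^2$. Fix two compact intervals $J,K\subset(0,\infty)$ of positive length. The signal band $J$ has $\omega_c$ in its interior, and the background band $K$ contains no multiple of $\omega_c$. We define
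\begin{equation}
\mathrm{SNR}=\frac{S(J)/|J|}{S(K)/|K|}.
\end{equation}
A narrow $J$ gives the usual SNR of \cite{RRW}, and a wide $J$ gives its global version. In both cases the background level is read from the actual spectrum on $K$.

\section{Results}

\subsection{Peak and background}

Define
\begin{equation}
P=\E\big(\av\Psi-\mu\big)_+,\qquad
\beta=\frac4{\pi N}\sum_k\int_K\frac{d\omega}{\omega^2\,|i\omega-\lambda(k)|^2}.
\end{equation}
Here $P$ is an explicit binomial sum, and $P\le\delta$. The number $\beta$ lies between two positive constants, and tends to a limit $\beta_*$ as $N\to\infty$ and $F\to8/9$.

\medskip\noindent\textbf{Theorem.} \textit{Fix $J$, $K$ and $p\ge3$. For every $\eta>0$ there are $C_\eta,\Delta_\eta>0$ with the following property. If $\Delta\le\Delta_\eta$ and $\Delta^p\le\gamma\le\Delta^3$, then for all $N\ge4$ and $F\in[1/2,8/9]$ every stationary state satisfies}
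\begin{align}
\left|S(J)-\tfrac8{11}P\right|&\le\eta P+C_\eta\Delta^{5/4},\label{peak}\\
\left|S(K)-\beta\gamma\Delta^2\right|&\le\eta\,\gamma\Delta^2.\label{back}
\end{align}

We first derive the two resonances, and then prove the theorem in Secs.~\ref{amp}--\ref{one}. Put $\kappa=8|K|/(11|J|\beta_*)$. The usual and the global SNR differ at leading order only through this constant.

\subsection{Dependence on the noise intensity}

Let $\phi$ be the standard normal density, $\bar\Phi$ its upper tail, and $G(m)=\phi(m)-m\bar\Phi(m)$.

\medskip\noindent\textbf{Corollary 1.} \textit{Take a sequence of pairs $(N,F)$ with $F\le8/9$ and $\mu N^{5/2}\to0$. Let $\gamma=\mu^4$ and $\Delta=\mu\sqrt N/m$. Then}
\begin{equation}
\gamma N\mu\;\mathrm{SNR}\longrightarrow\kappa\,m\,G(m),
\end{equation}
\textit{uniformly for $m$ in compact subsets of $(0,\infty)$. The limit vanishes as $m\to0$ and as $m\to\infty$. It has a single maximum, at the root $m_*\approx0.61$ of $\phi(m)=2m\bar\Phi(m)$.}

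\medskip
Thus, at fixed $N$, $F$ and $\gamma$, the SNR rises and falls with the noise, and its peak is at $\xi\simeq N\mu^2/(2\gamma m_*^2)$. Suitable sequences exist. Indeed,
\begin{equation}\label{dio}
F_N-\tfrac89\le C\,\mathrm{dist}(N\theta,\mathbb Z)^2/N^2 ,
\end{equation}
so $\mu\le CN^{-4}$ when $F=8/9$ and $N$ is the denominator of a continued-fraction convergent of $\theta$.

\textit{Proof.} Since $\mu\to0$, we have $N\to\infty$ and $F\to8/9$. The theorem applies with $p=5$. Also $\Delta^{5/4}/\delta=(N^2\Delta)^{1/4}\to0$, and $P/\delta\to G(m)$ by the central limit theorem. This gives the limit. Finally $(mG)'=\phi-2m\bar\Phi$, and $m\bar\Phi/\phi=\int_0^\infty e^{-u-u^2/2m^2}du$ increases from $0$ to $1$. $\square$

\subsection{Dependence on the system size}

\noindent\textbf{Corollary 2.} \textit{Let $F=8/9$ and $\Delta\to0$, with $\Delta^p\le\gamma\le\Delta^3$. Write $P_N$ for $P$, and $P_*=\max_NP_N$. Then $P_*/\Delta^{5/4}\to\infty$ and}
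\begin{equation}\label{cor2}
\sup_{N\ge4}\left|\gamma\Delta^2\,\mathrm{SNR}-\kappa P_N\right|=o(P_*).
\end{equation}
\textit{The optimal sizes tend to infinity and are $o(\Delta^{-1/2})$. The optimal SNR exceeds by a diverging factor both the SNR at any fixed size and its upper limit as $N\to\infty$. It is attained asymptotically at a record size, meaning an $N$ with $F_N<F_M$ for all $4\le M<N$.}

\medskip
\textit{Proof.} Let $Q_n$ be the denominators of the convergents of $\theta$, so that $\mathrm{dist}(Q_n\theta,\mathbb Z)<1/Q_{n+1}$. Let $n$ be the first index for which $\mu\le\delta$ at $N=Q_n\ge4$. It exists by (\ref{dio}), and $n\to\infty$ as $\Delta\to0$. The inequality fails at $Q_{n-1}$, so
\[
\Delta Q_{n-1}^{-1/2}\le C(Q_{n-1}Q_n)^{-2}.
\]
Hence $\Delta Q_n^2\to0$, and $P_*\ge(G(1)-o(1))\,\Delta Q_n^{-1/2}\gg\Delta^{5/4}$.

Next, $P_N=0$ unless $\mu<\Delta$, and the latter forces $N\to\infty$ and $\beta\to\beta_*$. So the theorem gives (\ref{cor2}). The statements on small and large sizes follow, using $P_N\le\Delta/\sqrt N$.

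For $M<N$, the mean of $N$ signs is the conditional expectation of the mean of $M$ of them, given the total. By Jensen's inequality, $F_M\le F_N$ implies $P_M\ge P_N$. The smallest maximizer of $P_N$ is therefore a record size. $\square$

Since $\theta=0.209785\ldots$, the first record sizes are $4,5,14,19,43,62,81,143$.

\subsection{An amplitude bound independent of the size}\label{amp}

From now on $\Delta$ is small, and the positive constants $c,C$ do not depend on $N$, $F$, $\Delta$ or $\gamma$.

A \textit{local polynomial} $\Pi_j$ is a fixed polynomial in finitely many of the variables $z_{j+i}$. We write $\Pi\equiv\Pi'$ if the difference is a finite sum of local polynomials, each having some $(Tz)_{j+i}$ as a factor. The local complex amplitude $\zeta_j=z_j-e^{-ik_c}z_{j-1}$ satisfies
\begin{equation}\label{zeta}
\zeta_{j+1}=e^{ik_c}\zeta_j+(Tz)_j .
\end{equation}

\noindent\textbf{Lemma 1.} \textit{Let $\Pi$ be homogeneous of degree $n$, with zero average over $\varphi$ on the critical waves. (For odd $n$ this is automatic.) Then $\Pi_j\equiv R_{j+1}-R_j$, with $R$ local and homogeneous of degree $n$.}

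\textit{Proof.} Modulo $Tz$, each $z_{j+i}$ is a linear combination of $\zeta_j$ and its conjugate $\zeta_j^*$. So $\Pi$ is a combination of the monomials $M=\zeta^l(\zeta^*)^{n-l}$. The hypothesis removes the one with $2l=n$. For the others, $M_{j+1}-M_j\equiv(e^{i(2l-n)k_c}-1)M_j$, and the factor is nonzero because $\theta$ is irrational. $\square$

\medskip\noindent\textbf{Lemma 2.} \textit{Almost surely, $\sup_{j,t}|y_j(t)|\le C\Delta^{1/6}$.}

\textit{Proof.} We use a weighted energy, as is customary on unbounded domains \cite{MS}, with a weight that moves at the group velocity. Let $g=\Delta^{2/3}$, $F'=F-g$ and $z=y+g$, regarded as a periodic sequence on $\mathbb Z$. Then $z$ solves (\ref{y}) with $F'$ in place of $F$ and with forcing $g+\Psi$. Let $M=\sup_{j,t}|z_j|$, which is finite.

The local form of (\ref{D}) and of $\av{zB(z)}=0$ is
\[
\tfrac12\partial_tz_j^2=-\left(1-\tfrac98F'\right)z_j^2-\tfrac{F'}2(Tz)_j^2+I_{j+1}-I_j+(g+\Psi_j)z_j,
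\]
where the flux $I$ is local, with quadratic and cubic terms. Choose the constant $v$ so that $I-vz^2/2$ has zero average on the critical waves. By Lemma 1,
\[
I_j\equiv\tfrac v2z_j^2+R_{j+1}-R_j .
\]
For $\ell\ge1$ and real $j_0$, put
\[
\rho_j=\exp\left(-\sqrt{1+(j-j_0+vt)^2/\ell^2}\right),\qquad H_0=\sum_j\rho_jz_j^2,\qquad H_1=\sum_j\rho_j(Tz)_j^2 .
\]
Multiply the local identity by $\rho_j$ and sum by parts. The contribution of $vz^2/2$ cancels that of $\partial_t\rho$ up to $C\ell^{-2}H_0$, and $R$ meets a second difference of $\rho$. In the term $g\sum\rho_jz_j$ use $\frac32z_j=(Tz)_j-(z_{j+1}-2z_j+z_{j-1})$. We obtain
\begin{align*}
\tfrac12\dot H_0\le{}&-gH_0-\tfrac15H_1+C(1+M)\left[\ell^{-2}H_0+\ell^{-1}(H_0H_1)^{1/2}\right]\\
&+Cg(\ell H_1)^{1/2}+C(\Delta+g\ell^{-2})(\ell H_0)^{1/2}.
\end{align*}
Take $\ell=C_1(1+M)g^{-1/2}$ with $C_1$ large. As $\Delta^2=g^3$, Young's inequality gives $\dot H_0\le-gH_0+Cg^2\ell$. Since $H_0$ is bounded on the whole time axis, $H_0\le Cg\ell$. The center $j_0$ is arbitrary, so $M^2\le C(1+M)g^{1/2}$, and $M\le Cg^{1/4}$. $\square$

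\subsection{The background}

For a stationary process $f$, let $|f|_I$ be the square root of its site-averaged power in $I\cup(-I)$. This is a seminorm. Outside any fixed neighborhood of $\pm\omega_c$, the resolvent $(i\omega-L)^{-1}$ is bounded uniformly in $N$ and $F$. There, by (\ref{y}), $y$ is obtained by applying this filter to $B(y)+\Psi$.

For small $s>0$, let $\Omega_s$ be the set of frequencies at distance more than $s$ from $\omega_c\mathbb Z$. Take a smooth, even, $\omega_c$-periodic function $\chi$ with $0\le\chi\le1$, equal to $1$ outside $\Omega_{s/4}$ and to $0$ on $\Omega_{s/2}$. Let $y^\flat$ be $y$ filtered by $\chi$. The Fourier coefficients of $\chi$ are summable, so $y^\flat$ is an absolutely convergent combination of time shifts of $y$. Therefore
\[
\sup|y^\flat|\le C_s\Delta^{1/6},\qquad \E\|y-y^\flat\|^2\le|y|_{\Omega_{s/4}}^2 .
\]
Frequencies add when bounded functions are multiplied, so $B(y^\flat)$ has no power in $\Omega_s$. It follows that
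\begin{equation}\label{Bs}
|B(y)|_{\Omega_s}\le C_s\Delta^{1/6}|y|_{\Omega_{s/4}},\qquad
|y|_{\Omega_s}\le C_s\left(\gamma^{1/2}\Delta+\Delta^{1/6}|y|_{\Omega_{s/4}}\right).
\end{equation}
Iterating the second inequality at least $3p+6$ times gives $|y|_{\Omega_s}\le C_s\gamma^{1/2}\Delta$, for each fixed $s$.

Now choose $s$ with $K\subset\Omega_s$. The first inequality gives $|B(y)|_K\le C\Delta^{1/6}\gamma^{1/2}\Delta$. The filtered noise has power $\beta\gamma\Delta^2(1+O(\gamma^2))$ in $K\cup(-K)$. This proves (\ref{back}).

\subsection{The peak: a bound for all sizes}

Since $1/\lambda$ is smooth, $L^{-1}$ has a uniformly summable kernel. By contraction in the supremum norm, each pattern $\Psi$ has an equilibrium $h$, with $Lh+B(h)+\Psi=0$ and
\[
h=-L^{-1}\Psi+O(\Delta^2).
\]
Let $h^{(j)}$ be the equilibrium after flipping $\Psi_j$. Subtracting the two equations gives
\begin{equation}\label{kick}
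\|h^{(j)}-h\|_1\le\frac{C\Delta}N,\quad\|h^{(j)}-h\|\le C\delta,\quad
\hat h^{(j)}_k-\hat h_k=\frac{2\Psi_je^{-ikj}}{N\lambda(k)}+O\!\left(\frac{\Delta^2}N\right).
\end{equation}
From here on $z=y-h$. Then $\sup|z|\le C\Delta^{1/6}$, and between flips
\begin{equation}\label{z}
\dot z=Lz+B'(h)z+B(z).
\end{equation}
A flip changes the site average of a fixed local polynomial by $O(\Delta/N)$, and flips occur at total rate $N\gamma$. By stationarity, the derivative of such an average along (\ref{z}) has expectation $O(\gamma\Delta)=O(\Delta^4)$. We call this the \textit{balance} for that average.

\medskip\noindent\textbf{Lemma 3.} $Y:=\E\|z\|_4^4\le C(\delta^2+\Delta^{8/3})$.

\textit{Proof.} Let $X=\E\|Tz\|^2$ and $e_j=|\zeta_j|^2$, which is comparable to $z_j^2+z_{j-1}^2$. We have
\[
\frac d{dt}\av{e\,Tz}=\av{\dot e\,Tz}+\av{e\,LTz}+\av{e\,TB'(h)z}+\av{e\,TB(z)}.
\]
The first two terms are $O(\|z\|_4^2\|Tz\|)$, and the third is $O(\Delta\|z\|_4^3)$. On the critical waves $e=15/16$ and $TB(z)$ has average $-27/32$. So Lemma 1 applies to $e\,TB(z)+\frac9{10}e^2$, and the last term is $-\frac9{10}\|e\|^2+O(\|z\|_4^2\|Tz\|)$. The balance gives $Y\le C(X^{1/2}Y^{1/2}+\Delta Y^{3/4}+\Delta^4)$, and hence
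\begin{equation}\label{YX}
Y\le CZ,\qquad Z:=X+\Delta^4 .
\end{equation}

The balance for $\|z\|^2$ is
\begin{equation}\label{en}
\E D(z)=-\E\av{hB(z)}+O(\Delta^4),
\end{equation}
and its left side is at least $X/4$. Replacing $h$ by $h^0=-L^{-1}\Psi$ costs $C\Delta^2Y^{1/2}$. Modulo $Tz$, the polynomial $B(z)$ is a combination of $M=|\zeta|^2,\zeta^2,(\zeta^*)^2$, and the remainder costs $C\Delta Y^{1/4}X^{1/2}$.

By (\ref{zeta}), each such $M$ satisfies $M_{j+1}=\alpha M_j+f_j$, with $|\alpha|=1$ and $\|f\|_{4/3}\le C\|z\|_4\|Tz\|$. Iterate this $i$ times and average over $0\le i<n$, where $n\le N$:
\[
M_j=\frac1n\sum_{i<n}\alpha^{-i}M_{j+i}+\sum_{i<n}c_if_{j+i},\qquad|c_i|\le1 .
\]
Thus $\av{h^0M}=\av{h'M}+\av{h''f}$, where $h'$ and $h''$ are convolutions of $\Psi$ with kernels of Euclidean norm $O(n^{-1/2})$ and $O(n^{1/2})$. The $\Psi_j$ are independent, so $\E\|h'\|^2\le C\Delta^2/n$ and $\E\|h''\|_4^4\le C\Delta^4n^2$. H\"older's inequality and (\ref{YX}) give
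\[
Z\le C\left(\Delta n^{-1/2}Z^{1/2}+\Delta n^{1/2}Z^{3/4}+\Delta^2Z^{1/2}+\Delta^4\right).
\]
So $Z\le C(\Delta^2/n+\Delta^4n^2)$. Take $n=\min(N,\lceil\Delta^{-2/3}\rceil)$. $\square$

Let $W=\E\|z\|^2$. By the resolvent bound, the power of $y$ outside $J\cup(-J)$ is at most $C(\E\|y\|_4^4+\Delta^2)\le C\Delta^2$. Therefore
\begin{equation}\label{SW}
S(J)=W+O(\Delta^{3/2}),\qquad W\le C(\delta+\Delta^{4/3}).
\end{equation}
Put $\varepsilon=N\sqrt\Delta$. If $\varepsilon\ge\varepsilon_0$, then $\delta\le\varepsilon_0^{-1/2}\Delta^{5/4}$, and (\ref{peak}) follows from (\ref{SW}). It remains to show that, uniformly as $\varepsilon\to0$,
\begin{equation}\label{goal}
W=\left(\tfrac8{11}+o(1)\right)P+O(\Delta^{5/4}).
\end{equation}

\subsection{The peak: a single wave}\label{one}

If $\mu\ge C_0\Delta$ with $C_0$ large, then $P=0$. Also $D(z)\ge q_N\mu\|z\|^2$, so (\ref{en}) gives $W\le C\Delta^3$. We may therefore assume $\mu\le C_0\Delta$.

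The wave number $k\in(0,\pi)$ with $q(k)=q_N$ then satisfies $|k-k_c|\le C\sqrt\Delta=C\varepsilon/N$. Every allowed $k'\ne\pm k$ is at distance at least $\pi/N$ from $\pm k_c$.

We use one standard consequence of Baker's theory \cite{BW}: if $\alpha_0$ is algebraic, $|\alpha_0|=1$ and $\alpha_0$ is not a root of unity, then $|\alpha_0^n-1|\ge n^{-C}$ for all $n\ge2$. With $\alpha_0=e^{ik_c}$, it shows that the order $N'$ of the root of unity $\alpha=e^{ik}$ satisfies $N\ge N'\ge\Delta^{-c}$.

Write $z=u+w$, where $u_j=Ae^{ikj}+A^*e^{-ikj}$ and $w$ contains the other modes. Set
\[
a=\|u\|^2=2|A|^2,\quad b=\|w\|^2,\quad\tau=\|Tw\|,\quad
\Lambda^2=\sum_{k'\ne\pm k}\frac{|\hat h_{k-k'}|^2}{(2\cos k'-1/2)^2}.
\]
Then $b\le CN^2\tau^2$, $|\hat w_0|+|\hat w_{2k}|\le C\tau$, and $\Lambda^2\le C\varepsilon^2\Delta$ for every pattern. Given $\av\Psi$, the $\Psi_j$ are exchangeable, so every nonzero Fourier mode of $\Psi$ has conditional mean square at most $\Delta^2/(N-1)$. Hence
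\begin{equation}\label{Lam}
\E\big[\Lambda^2\,\big|\,\av\Psi\big]\le C\Delta^2N .
\end{equation}

If $k_1+k_2=k$, one of $k_1,k_2$ stays a fixed distance from $\pm k_c$. So the mode $k$ of $B(w)$ is $O(b^{1/2}\tau)=O(N\tau^2)$. Projecting (\ref{z}) gives
\begin{align}
\dot A&=\left[\lambda(k)+(\alpha-\alpha^{-2})(\hat h_0+\hat w_0)\right]A+(\alpha^3-1)(\hat h_{2k}+\hat w_{2k})A^*+O(\Lambda\tau+N\tau^2),\label{A}\\
\partial_t\hat w_0&=-\hat w_0-q_Na+O(b+\Delta\|z\|),\label{w0}\\
\partial_t\hat w_{2k}&=\lambda(2k)\hat w_{2k}+(1-\alpha^{-3})A^2+O(\sqrt{ab}+b+\Delta\|z\|).\label{w2}
\end{align}
Steps 1--3 concern a fixed pattern. Step 4 accounts for the flips.

\textit{Step 1: relaxation.} Let $V=\frac12\|z\|^2+C_2\Delta\av z$, with $C_2$ large. From (\ref{D}), (\ref{id}) and $|\av z|\le\|Tz\|$ we get $\dot V\le-\Delta\|z\|^2+C\Delta^2$. It follows that
\begin{equation}\label{relax}
\|z(t)\|^2\le C\left(\|z(0)\|^2e^{-\Delta t}+\Delta\right).
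\end{equation}
Suppose now that $\|z\|^2\le C\Delta$, so that $N\sqrt a\le C\varepsilon$. Using $\av{wB(z)}=-\av{uB(z)}$,
\[
\tfrac12\dot b\le-\tfrac14\tau^2+C(\Delta N^2+N\sqrt a)\tau^2+C(a+\Lambda\sqrt a)\tau .
\]
Therefore
\begin{equation}\label{b}
\dot b\le-\tfrac14\tau^2+Ca(a+\Lambda^2).
\end{equation}
Equation (\ref{A}) gives $|\dot a|\le\tau^2/8+C\Delta a$. Combining the two, $\partial_t(b-a/2)\le-cN^{-2}(b-a/2)$. Thus, for every initial state allowed by Lemma 2,
\begin{equation}\label{t1}
\|z\|^2\le C\Delta\quad\text{and}\quad b\le a/2+\Delta^{10}\qquad\text{for }t\ge t_1:=\Delta^{-7/6}.
\end{equation}

\textit{Step 2: an invariant region.} Suppose that $\|z\|^2\le C\Delta$ and $a>0$. Put
\[
r=b/a,\qquad s=\tau/\sqrt a,\qquad\tilde r=\max(r,1),\qquad\Theta=N\big(\Lambda\sqrt{\tilde r}+\tilde r\sqrt a\big).
\]
By (\ref{A}), $|\dot a/a|\le C\big(\Delta+(\sqrt a+\Lambda)s+N\sqrt a\,s^2\big)$. Together with (\ref{b}) and $r\le CN^2s^2$, this shows that
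\begin{equation}\label{r}
\dot r\le-\tfrac18s^2+C(a+\Lambda^2)
\end{equation}
whenever $\Theta$ is below a small constant.

For $r\le1$ we have $\Theta\le C\varepsilon$. For $r\ge1$ we have $\Theta=N(\Lambda\sqrt r+\sqrt{rb})$, and both $r$ and $b$ decrease, by (\ref{r}), (\ref{b}) and $\Delta\ll N^{-2}$. So if $\Theta$ is small at a time $t_0$, it stays small. Then, for $t\ge t_0$,
\begin{equation}\label{s}
\int_{t_0}^ts^2\le C\int_{t_0}^t(a+\Lambda^2)+8r(t_0).
\end{equation}

\textit{Step 3: averaging in this region.} Let $\varepsilon'=\varepsilon+\Delta^{1/8}$ and $\mathcal R=\Delta^{-1/8}\Lambda^2+\Delta^{3/2}$. Denote by $\mathcal E$ any term bounded by $C\varepsilon'(a+s^2)+C\mathcal R$. The quantities
\[
\Lambda s,\quad N\sqrt a\,s^2,\quad b,\quad\sqrt{ab},\quad\tau^2,\quad\Delta\|z\|,\quad\Delta\tau
\]
are all of this type. With $U=A^*/A$ and $\omega=\mathrm{Im}\,\lambda(k)$, Eq.~(\ref{A}) gives
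\[
\frac{\dot a}{2a}=q_N\big(\av\Psi-\mu+\hat w_0\big)+\mathrm{Re}\left[(\alpha^3-1)(\hat h_{2k}+\hat w_{2k})U\right]+\mathcal E
\]
and $\dot U=[-2i\omega+O(\Delta+\tau)+\mathcal E]U$. By (\ref{w0}) and (\ref{w2}),
\begin{align*}
\partial_t\hat w_0&=-\hat w_0-q_Na+\mathcal E,\qquad
\partial_t(\hat h_{2k}U)=-2i\omega\,\hat h_{2k}U+\mathcal E,\\
\partial_t(\hat w_{2k}U)&=(\lambda(2k)-2i\omega)\,\hat w_{2k}U+\tfrac12(1-\alpha^{-3})a+\mathcal E .
\end{align*}
The three differentiated quantities are bounded. Integrate, substitute in the equation for $\dot a/2a$, and use (\ref{s}). The result is
\begin{multline}\label{log}
\left|\frac12\log\frac{a(t)}{a(t_0)}-q_N(\av\Psi-\mu)(t-t_0)+\nu\int_{t_0}^ta\right|+\int_{t_0}^tb\\
\le C\varepsilon'\int_{t_0}^ta+C\big[\mathcal R\,(t-t_0)+1+r(t_0)\big],
\end{multline}
where
\[
\nu=q_N^2+(1-\cos3k)\,\mathrm{Re}\frac1{2i\omega-\lambda(2k)} .
\]
At $k=k_c$ and $F=8/9$ we have $\cos3k=-11/16$ and $2i\omega-\lambda(2k)=(9+3i\sqrt{15})/4$. Hence
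\[
\nu\to\frac{81}{64}+\frac{27}{16}\cdot\frac16=\frac{99}{64},\qquad\frac{q_N}\nu\to\frac8{11}.
\]
This value of $\nu$ agrees with the first Lyapunov coefficient found in \cite{KS}.

\textit{Step 4: the flips.} They form a Poisson process of rate $N\gamma\le\Delta^{5/2}$, and each picks a uniformly random site. The state just before a typical flip has the stationary law. Placing that flip at time $0$,
\begin{equation}\label{palm}
W=N\gamma\,\E\int_0^{t_*}\|z\|^2dt,
\end{equation}
where the waiting time $t_*$ is exponential with mean $1/N\gamma$ and independent of the state at time $0$. An error $O(\Delta^{-1})$ in the integral contributes $O(\Delta^{3/2})$ to $W$. An error $\mathcal Rt_*$ contributes $\E\mathcal R\le C\Delta^{11/8}$, by (\ref{Lam}).

For the upper bound, the interval $[0,t_1]$ contributes at most $C\Delta^{1/3}t_1=O(\Delta^{-1})$ to the integral. Let $t_0$ and $t$ be the first and last times in $[t_1,t_*]$ with $a\ge\Delta^4$, if there are any. On the rest of $[t_1,t_*]$ we have $\|z\|^2\le2\Delta^4$, by (\ref{t1}). Also $r(t_0)\le1$, so (\ref{log}) applies, and its logarithm is $O(\log(1/\Delta))$. Thus
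\[
\int_0^{t_*}\|z\|^2\le\left(\tfrac8{11}+o(1)\right)(\av\Psi-\mu)_+\,t_*+C\left(\mathcal Rt_*+\Delta^{-1}\right).
\]
With (\ref{palm}), this is the upper bound in (\ref{goal}).

For the lower bound we must show that the flip excites the wave. Call the flip \textit{good} if
\begin{enumerate}
\item[(i)] the previous flip occurred at least $t_1$ earlier;
\item[(ii)] the new pattern has $\Lambda^2\le\Delta/N$;
\item[(iii)] just after the flip, $\sqrt a\ge\varepsilon^{1/4}\Delta/N$.
\end{enumerate}
After a good flip, (\ref{t1}) and (\ref{kick}) give $\|z(0)\|^2\le C\Delta$ and $b(0)\le C(a(0)+\delta^2)$. By (ii) and (iii),
\[
r(0)\le CN\varepsilon^{-1/2}\le C\Delta^{-1},\qquad\Theta(0)\le C\varepsilon^{3/4}.
\]
By (\ref{relax}) and Step 2, Eq.~(\ref{log}) applies on $[0,t_*]$, and $\log[a(t_*)/a(0)]\le C\log(1/\Delta)$. Therefore
\[
W\ge\left(\tfrac8{11}-o(1)\right)\E\left[\mathbf 1_{\rm good}\,(\av\Psi-\mu)_+\right]-C\Delta^{11/8},
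\]
where $\Psi$ is the new pattern.

It remains to bound the part of $P$ lost on the other flips. Condition (i) fails with probability at most $N\gamma t_1\le\Delta^{4/3}$, which loses $O(\Delta^{7/3})$. Given $\av\Psi$, condition (ii) fails with probability $O(\varepsilon^2)$ by (\ref{Lam}), which loses $o(1)P$.

For (iii), fix the state before the flip. By (\ref{kick}), failure forces $e^{-ikj}$ into one of two arcs of length $O(\varepsilon^{1/4})$, where $j$ is the flipped site. This has probability $O(\varepsilon^{1/4}+1/N')=o(1)$. The loss is at most $o(1)\,\E(\av\Psi+2\Delta/N-\mu)_+$. Since $\binom Nn\le3\binom N{n+1}$ for $n+1\le3N/4$, Hoeffding's inequality gives
\[
\E(\av\Psi+2\Delta/N-\mu)_+\le3P+C\Delta e^{-cN}.
\]
The last term is $O(\Delta^2)$, because $N\ge\Delta^{-c}$. This proves (\ref{goal}) and completes the proof of the theorem. $\square$

\section{Conclusions}

We have proved that the Lorenz'96 model with dichotomous noise has a resonance in the noise intensity and a resonance in the system size. Both come from one formula. When $P\gg\Delta^{5/4}$,
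\[
\mathrm{SNR}\simeq\frac{\kappa}{\gamma\Delta^2}\,\E\big(\av\Psi-(F_N-F)\big)_+ .
\]

The mechanism resembles that of threshold stochastic resonance \cite{GKM}, but the system produces its own signal. A wave appears whenever the spatial mean of the noise lifts the forcing above $F_N$. Weak noise rarely does so. For stronger noise the power of the wave grows like $\Delta$, and the background like $\Delta^2$. As for the size, a short ring cannot fit the critical wavelength, and a long ring averages the noise away. The background always grows with the noise, so a reduction of chaos is not necessary for either resonance.

The theorem says nothing about fast switching or about the chaotic regime simulated in \cite{RRW}. The optimal sizes reported in \cite{RRW,RRW2}, about $60$ and $80$, are close to the record sizes $62$ and $81$, but we have no argument linking the two regimes. Whether the same arithmetic selection persists at large forcing remains open.

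\end{document}
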